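\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hc}{\text{h.c.}}
\newcommand{\ep}{\epsilon}
\newcommand{\sT}{\mathrm{T}}
\newcommand{\sP}{\mathrm{P}}
\newcommand{\sR}{\mathrm{R}}
\newcommand{\sI}{\mathrm{I}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{result}{Result}
\numberwithin{equation}{section}

\title{Realistic Lepton Masses and Mixings\\ from a Renormalisable Flavon Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If the Yukawa couplings are dynamical fields, lepton masses and mixings follow from the minimum of a scalar potential. This minimum is studied here analytically for the Seesaw with three right-handed neutrinos, two of them degenerate. The potential considered so far has no realistic isolated minimum. Two further operators are needed: a quartic invariant missing from the earlier analyses and the determinant of the charged lepton flavon. With them, and with no new field, the absolute minimum can reproduce the charged lepton masses and all six oscillation parameters. When the two charged lepton--neutrino couplings have the same sign, the minimisation reduces exactly to that of a quadratic polynomial. For either sign, every realistic isolated minimum obeys a sum rule among neutrino masses, angles and phases.
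\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Oscillation experiments have measured three sizable lepton mixing angles and two mass splittings, and they increasingly favour the normal ordering~\cite{NuFit,JUNO,Beccaria}. An economical way to look for the origin of these numbers starts from the continuous symmetry of the kinetic terms, as in Minimal Flavour Violation~\cite{CG,MFV,MLFV}. Each Yukawa coupling is identified with the vacuum expectation value (vev) of a scalar flavon, and the flavour structure is read off the minimum of an invariant potential~\cite{AB,FJM,AGMR,Nardi}.

At the renormalisable level this programme has met serious obstacles. A single bi-fundamental flavon does not give three distinct non-zero masses, and the two quark flavons do not give mixing~\cite{AGMR,EFN}. A realistic quark vacuum was obtained in Ref.~\cite{FN} by adding four auxiliary multiplets, and a recent statistical construction invokes four triplets for each flavour group~\cite{BM}. For leptons, degenerate right-handed (RH) neutrinos allow one maximal angle and a maximal Majorana phase~\cite{AGHM,AGHMR,AGIM}. With an $O(3)$ symmetry among the RH neutrinos, the other angles and the splitting of the degenerate states are ascribed to perturbations external to the potential, and the common neutrino mass is estimated at $0.1$~eV~\cite{AGIM} (see Ref.~\cite{FR} for a review).

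The scenario singled out in Refs.~\cite{AGHMR,Merlo} has three RH neutrinos and an $O(2)$ symmetry acting on two of them. Four analytical minima were found there, each with a single angle. It was argued that realistic minima interpolate between them when the couplings compete, but that regime was left unsolved. The present work settles the question.
\begin{itemize}
\item[-] The potential of Refs.~\cite{AGHMR,Merlo} has no realistic isolated minimum. Two more operators are both necessary (Sect.~\ref{sec:restricted}).
\item[-] Once they are included, all realistic isolated minima satisfy an exact sum rule (Sect.~\ref{sec:sumrule}).
\item[-] The two operators are also sufficient. For couplings of equal sign between the charged lepton and neutrino flavons, the fully mixed minima are found in closed form and are shown to be absolute minima (Sect.~\ref{sec:absolute}). Two explicit models, one for each octant of $\theta_{23}$, reproduce the charged lepton masses and agree within $1\sigma$ with the six oscillation parameters of Ref.~\cite{NuFit} (Sect.~\ref{sec:models}).
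\end{itemize}
To our knowledge, no realistic lepton vacuum has previously been derived from a renormalisable potential for the Yukawa flavons alone. The analysis is at tree level, and no numerical minimisation or scan is used.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Dynamical Yukawas}

The field content is that of Refs.~\cite{AGHMR,Merlo}. The RH neutrinos form a doublet $N_R$ and a singlet $N'_R$ of $O(2)_N$, with positive Majorana masses $M$ and $M'$. Under
\begin{equation}
G_f=SU(3)_{\ell_L}\times SU(3)_{E_R}\times O(2)_N
\end{equation}
the flavons transform as $\cY_E\sim(3,\bar3,1)$, $\cY_\nu\sim(3,1,2)$ and $\cY'_\nu\sim(3,1,1)$. The Yukawa couplings are $Y_i=\langle\cY_i\rangle/\Lambda_f$, and the mass matrices are
\begin{equation}
m_E=vY_E\,,\qquad m_\nu=\frac{v^2}{M}Y_\nu Y_\nu^T+\frac{v^2}{M'}Y'_\nu Y_\nu^{\prime T}\,.
\end{equation}

\subsection{The scalar potential}

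As for multi-Higgs potentials~\cite{IN}, it is convenient to work with bilinears. We collect the neutrino flavons in a $3\times3$ matrix $X$ and define
\begin{equation}
\begin{gathered}
X=(\cY_\nu,\cY'_\nu)\,,\qquad A=\cY_E\cY_E^\dagger\,,\qquad G=X^\dagger X\,,\\
t=(t_E,t_\nu,t')=(\Tr A,\;G_{11}+G_{22},\;G_{33})\,.
\end{gathered}
\end{equation}
Under $O(2)_N$ a Hermitian matrix such as $G$ splits orthogonally into the two singlets $t_\nu,t'$ and four parts $G_j$, $j=\sT,\sP,\sR,\sI$. Here $G_\sT$ is the real traceless part of the upper $2\times2$ block, a doublet of charge two. $G_\sP$ is the imaginary part of that block, a pseudo-singlet. $G_\sR$ and $G_\sI$ are the real and imaginary parts of the off-diagonal blocks, two doublets of charge one. Factors of $i$ are included, so that each $G_j$ is Hermitian, and $\|G_j\|^2\equiv\Tr G_j^2$.

Up to dimension four, the $SU(3)^2$ invariants are generated by $\Tr A$, $\Tr A^2$, the entries of $G$ and $X^\dagger AX$, and $\det\cY_E$, $\det X$ with their conjugates. Since $\det X$ is odd under the reflections of $O(2)_N$, the decomposition above gives the general renormalisable potential
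\begin{equation}
\begin{split}
V={}&-\mu^2\!\cdot t+t^T\lambda\,t+\lambda_E\Tr A^2+\lambda_\nu\Tr\big[(\cY_\nu\cY_\nu^\dagger)^2\big]
+h'\Tr\big[\cY_\nu\cY_\nu^T\cY_\nu^*\cY_\nu^\dagger\big]\\
&+g_a\Tr\big[A\,\cY_\nu\cY_\nu^\dagger\big]+g_b\,\cY_\nu^{\prime\dagger}A\,\cY'_\nu
+g_c\,\cY_\nu^{\prime\dagger}\cY_\nu\cY_\nu^\dagger\cY'_\nu\\
&-\Big[\frac{\kappa}{2}\,\cY_\nu^{\prime\dagger}\cY_\nu\cY_\nu^T\cY_\nu^{\prime*}+\mu_D\det\cY_E+\hc\Big].
\end{split}
\label{V}
\end{equation}
Couplings to the Higgs doublet only shift the vector $\mu^2$ and are left out.

The first two lines are the potential of Ref.~\cite{AGHMR}. The $\kappa$ operator is invariant under the group $U(3)^2\times O(2)_N$ used in Refs.~\cite{AGHMR,Merlo}, but it is absent from their lists. A phase symmetry of $N'_R$ would forbid it, but $M'$ breaks that symmetry. The determinant is familiar from Refs.~\cite{AGMR,Nardi,AGHM}; it softly breaks one $U(1)$ factor of $U(3)^2$.

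Throughout we take $g_ag_b\neq0$, so that both neutrino flavons couple to the charged lepton directions. Rephasing and rescaling the fields, we can then set
\begin{equation}
\kappa\geq0\,,\qquad\mu_D\geq0\,,\qquad g_a=-2\ep\,,\qquad g_b=-2\ep'\,,\qquad\ep,\ep'=\pm1\,.
\end{equation}
The neutrino mass matrix becomes
\begin{equation}
m_\nu\propto X\diag(1,1,z)X^T\,,\qquad z=\frac{M|g_a|}{M'|g_b|}\,e^{i\arg\kappa}\,,
\label{mnu}
\end{equation}
where $z$ is written in terms of the original couplings. With $D=\diag(\ep,\ep,\ep')$ and $K=XDX^\dagger$, the potential is
\begin{gather}
V=V_0(t)+\lambda_E\Tr A^2-2\Tr(AK)+\sum_jb_j\|G_j\|^2-2\mu_D\re\det\cY_E\,,
\label{V2}\\
b_\sT=\lambda_\nu+h'\,,\qquad b_\sP=\lambda_\nu-h'\,,\qquad b_\sR=\frac{g_c-\kappa}{2}\,,\qquad b_\sI=\frac{g_c+\kappa}{2}\,,
\end{gather}
where $V_0=-\mu^2\cdot t+t^T\lambda t+\frac12b_\sT t_\nu^2$.

\subsection{Minimisation conditions}

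The following terminology will be used.
\begin{itemize}
\item[-] Two configurations are \emph{equivalent} if they are related by $G_f$ and by rephasings of the three flavons that leave $V$ invariant. This includes $X\to UX$, $A\to UAU^\dagger$ for any unitary $U$.
\item[-] A local minimum is \emph{isolated} if all nearby configurations with the same energy are equivalent to it. Otherwise the potential has a physical flat direction and does not fix the Yukawa couplings.
\item[-] The flavour basis $e_\alpha$, $\alpha=e,\mu,\tau$, diagonalises $A$. The flavour $\alpha$ is \emph{unmixed} if $(m_\nu)_{\alpha\beta}=0$ for both $\beta\neq\alpha$. Such a flavour does not oscillate, which is excluded by the data.
\item[-] A minimum is \emph{fully mixed} if it is isolated, the charged lepton masses are distinct and non-zero, and no flavour is unmixed.
\end{itemize}

Consider a local minimum with distinct charged lepton masses, and put $(\ell,\beta,\beta')=\frac12\nabla V_0$. Varying $\cY_E$ gives $2(\lambda_EA+\ell-K)\cY_E=\mu_D(\adj\cY_E)^\dagger$, where $\adj$ is the adjugate matrix. It follows that
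\begin{equation}
K=\lambda_EA+\ell-\xi\adj A
\label{S1}
\end{equation}
for a real $\xi$. Indeed, if $m_e\neq0$ then $\mu_D\det\cY_E\geq0$ at a minimum, and $\xi=\mu_D/(2\sqrt{\det A})$. If $m_e=0$, acting on the null vector of $\cY_E$ shows that $\mu_D=0$. The Hermitian matrix $\lambda_EA+\ell-K$ then annihilates the range of $A$, and is therefore proportional to $\adj A$. In both cases $K$ is diagonal in the flavour basis.

Varying $X$ gives
\begin{equation}
AX=XBD\,,\qquad B\equiv\diag(\beta,\beta,\beta')+\sum_jb_jG_j\,.
\label{S2}
\end{equation}
When $X$ is invertible, $X^{-1}AX=BD$ and $X^{-1}KX=DG$, so Eq.~\eqref{S1} becomes
\begin{equation}
G=\lambda_EDBD+\ell D-\xi'\adj B\,,\qquad\xi'\equiv\ep'\xi\,.
\label{S3}
\end{equation}
In block form, write
\begin{equation}
G=\begin{pmatrix}\hat G&q\\q^\dagger&t'\end{pmatrix},\qquad
B=\begin{pmatrix}\hat B&p\\p^\dagger&\beta'\end{pmatrix},\qquad
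p=Cq\equiv b_\sR\re q+ib_\sI\im q\,.
\end{equation}
Denoting the traceless part of a $2\times2$ matrix by a circle, Eq.~\eqref{S3} contains the two conditions
\begin{gather}
q=Wp\,,\qquad W\equiv\ep\ep'\lambda_E+\xi'\adj\hat B\,,
\label{S4}\\
\hat G^\circ=(\lambda_E+\xi'\beta')\hat B^\circ-\xi'(pp^\dagger)^\circ\,.
\label{S5}
\end{gather}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Restricted potentials}
\label{sec:restricted}

We first ask what happens if either operator in the last line of Eq.~\eqref{V} is dropped.

\begin{result}\label{res:nogo}
Consider an isolated minimum with distinct charged lepton masses and no unmixed flavour.
\begin{itemize}
\item[(a)] $X$ is invertible, so all three light neutrinos are massive.
\item[(b)] If $\mu_D=0$, then $m_e=0$.
\item[(c)] If $\kappa=0$, and either $m_e\neq0$ or $2\lambda_Eg_c\neq g_ag_b$, then for one flavour $\alpha$
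\begin{equation}
(m_\nu)_{\alpha\alpha}=(m_\nu^{-1})_{\alpha\alpha}=0\,.
\label{zeros}
\end{equation}
\end{itemize}
\end{result}

\begin{proof}
(a) Suppose $X^\dagger n=0$ with $n\neq0$. Then $n\in\ker K$, and $\ker K$ is spanned by flavour vectors. A transformation $X\to UX$ at fixed $A$, with $U$ unitary and acting only on $\ker K$, preserves $K$, $G$ and $V$. By isolation it cannot change the invariants $(XX^\dagger)_{\alpha\alpha}$ for $U$ near the identity. The restriction of the Hermitian form $XX^\dagger$ to $\ker K$ is therefore a multiple of the identity. It vanishes on $n$, so it is zero. Hence a row of $X$ vanishes and that flavour is unmixed, a contradiction.

(b) Suppose $\mu_D=0$ and $A>0$. At fixed $X$ and $t_E$ the potential is quadratic in $A$, so isolation requires $\lambda_E>0$. In terms of $Z=A-K/\lambda_E$,
\begin{equation}
V=V_0(t)+\lambda_E\Tr Z^2-\frac{1}{\lambda_E}\Tr\big[(DG)^2\big]+\sum_jb_j\|G_j\|^2\,.
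\end{equation}
Multiply all the $G_j$ by a factor $k$ close to 1, keeping $Z$, $t_\nu$ and $t'$ fixed. This is possible because $A$ and $G$ are positive definite, and it leaves $t_E$ unchanged. The potential is linear in $k^2$ and stationary at $k=1$, so it is constant. Isolation then forces all $G_j=0$. Thus $DG$ has a repeated eigenvalue, and so does $K$. By Eq.~\eqref{S1} with $\xi=0$ the same holds for $A$, a contradiction.

(c) Now $p=b_\sR q$. If $q=0$, then $\cY'_\nu$ is an eigenvector of $A$ by Eq.~\eqref{S2} and is orthogonal to the columns of $\cY_\nu$, so a flavour is unmixed. Hence $q\neq0$, and Eq.~\eqref{S4} gives $b_\sR\neq0$. Moreover $\xi\neq0$. For $m_e\neq0$ this follows from (b), while for $m_e=0$ setting $\xi=0$ in Eq.~\eqref{S4} would give $2\lambda_Eg_c=g_ag_b$.

By Eq.~\eqref{S4}, $q$ is then an eigenvector of $\hat B$, and by Eq.~\eqref{S5} also of $\hat G$. Let $f\in\mathbb C^2$ be a unit vector orthogonal to $q$, extended by a zero third component. It is a common eigenvector of $B$, $D$ and $G$. Eq.~\eqref{S2} gives $Xf\propto e_\alpha$ for some $\alpha$, and therefore
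\begin{equation}
X^{-1}e_\alpha\propto f\,,\qquad X^\dagger e_\alpha\propto f\,,\qquad m_\nu e_\alpha\propto Xf^*\,.
\end{equation}
Both entries in Eq.~\eqref{zeros} vanish if $f^Tf=0$. If instead $f^*\propto f$, the flavour $\alpha$ is unmixed.

In the remaining case $(ff^\dagger)^\circ$ has non-zero real and imaginary parts, and both $\hat G^\circ$ and $\hat B^\circ$ are multiples of it. Here $\hat G^\circ\neq0$, since otherwise $\hat B^\circ=0$ and Eq.~\eqref{S5} gives $p=0$. The relation $\hat B^\circ=b_\sT G_\sT+b_\sP G_\sP$ then requires $b_\sT=b_\sP$. The potential is now invariant under $\cY_\nu\to\cY_\nu U$ for all $U\in U(2)$. These transformations change $\|G_\sP\|$ continuously, which contradicts isolation.
\end{proof}

Eq.~\eqref{zeros} is one of the textures with a vanishing entry and a vanishing minor surveyed in Ref.~\cite{Dev}, and it is easily excluded. With the Majorana phases included in the PMNS matrix $U$, it reads $\sum_iU_{\alpha i}^2m_i=\sum_iU_{\alpha i}^2/m_i=0$. Hence
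\begin{equation}
|U_{\alpha1}|^2:|U_{\alpha2}|^2:|U_{\alpha3}|^2=m_1|\Delta m^2_{32}|:m_2|\Delta m^2_{31}|:m_3\,\Delta m^2_{21}\,.
\end{equation}
For both orderings this conflicts with the $3\sigma$ ranges of Ref.~\cite{NuFit}. For $\alpha=e$ it gives $\tan^2\theta_{12}>0.96$, while the data require $\tan^2\theta_{12}<0.53$. For $\alpha=\mu,\tau$ it gives $|U_{\alpha3}|^2\leq(\Delta m^2_{21}/|\Delta m^2_{31}|)^{1/2}<0.19$, while the data require $|U_{\alpha3}|^2>0.39$.

A realistic isolated minimum therefore needs both $\kappa\neq0$ and $\mu_D\neq0$. In particular, the potential of Refs.~\cite{AGHMR,Merlo} has none. Unless $2\lambda_Eg_c=g_ag_b$, it fails in the neutrino sector even if $m_e=0$ is accepted as a first approximation.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The complete potential}

From now on $\kappa>0$ and $\mu_D>0$. We shall use the matrix $\Omega=\diag(1,i,1)$ and the splitting of $\mathbb C^2$ into the two real planes
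\begin{equation}
\Pi_1=\mathbb R\oplus i\,\mathbb R\,,\qquad\Pi_2=i\,\mathbb R\oplus\mathbb R\,.
\end{equation}
They are exchanged by the rotation $J\in SO(2)$ through $\pi/2$.

\subsection{A sum rule}
\label{sec:sumrule}

For a symmetric invertible matrix $m$, define $Q_e=m_{\mu\tau}(m^{-1})_{\mu\tau}$ and its cyclic permutations $Q_\mu$ and $Q_\tau$, and let
\begin{equation}
\Phi(Q)=(Q_eQ_\mu+Q_\mu Q_\tau+Q_\tau Q_e)^2-4\,Q_eQ_\mu Q_\tau\,.
\end{equation}

\begin{result}\label{res:sum}
Every fully mixed minimum is equivalent to one with $A$ diagonal and $X=X_0\Omega$, where $X_0$ is real and $X_0DX_0^T$ is diagonal. Its neutrino mass matrix satisfies
\begin{equation}
\operatorname{Disc}_s\,\Phi(\re Q+s\im Q)=0\,,
\label{sumrule}
\end{equation}
where $\operatorname{Disc}_s$ is the discriminant of a quartic polynomial in $s$.
\end{result}

\begin{proof}
Use $O(2)_N$ to make $\re\hat B$ diagonal. The real-linear map $WC$ in Eq.~\eqref{S4} then preserves $\Pi_1$ and $\Pi_2$. On $\Pi_1$,
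\begin{equation}
\det(1-WC)=1-b_\sR W_{11}-b_\sI W_{22}+b_\sR b_\sI\det W\,,
\end{equation}
and on $\Pi_2$ the entries $W_{11}$ and $W_{22}$ are exchanged. The two determinants differ by $\kappa(W_{11}-W_{22})$.

If $W_{11}\neq W_{22}$, at most one of them vanishes, so $q$ lies in one of the two planes. Applying $J$ if necessary, $q\in\Pi_1$. If $W_{11}=W_{22}$, then $W$ commutes with $SO(2)$, and so does $\hat B$ because $\xi\neq0$. The kernel of $1-WC$ in $\Pi_1$ is at most a line $\mathbb Rq_1$, since $b_\sR\neq b_\sI$. Thus $q=(k_1+k_2J)q_1$ with $k_{1,2}$ real, and a rotation again brings $q$ into $\Pi_1$.

It follows that $\Omega B\Omega^\dagger$ is real, and by Eq.~\eqref{S3} so is $\Omega G\Omega^\dagger$. Up to a unitary transformation, $X=X_0\Omega$ with $X_0=(\Omega G\Omega^\dagger)^{1/2}$ real. Then $A=XBDX^{-1}$ is real as well. A real rotation diagonalises it, and by Eq.~\eqref{S1} it also diagonalises $K=X_0DX_0^T$.

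Up to a factor that drops out of $Q$, we now have
\begin{equation}
m_\nu=N+zS\,,\qquad m_\nu^{-1}=K^{-1}\big(N+z^{-1}S\big)K^{-1}\,,
\label{NS}
\end{equation}
with real $N=X_0\diag(1,-1,0)X_0^T$ and $S=X_0\diag(0,0,1)X_0^T$. Hence $Q=Q^{(0)}+\zeta Q^{(1)}$, where $\zeta=z+1/z$ and the vectors $Q^{(0)},Q^{(1)}$ are real.

Next, every symmetric invertible matrix satisfies
\begin{equation}
\Phi(Q)=\Theta^2\,,\qquad\Theta\equiv m_{ee}\,m_{\mu\tau}\,(m^{-1})_{e\mu}(m^{-1})_{e\tau}-\big(m\leftrightarrow m^{-1}\big)\,.
\end{equation}
Both sides are invariant under $m_{\alpha\beta}\to I_\alpha I_\beta m_{\alpha\beta}$ with complex $I_\alpha$. By continuity it is then enough to check the identity for $m_{\alpha\beta}=1+\delta_{\alpha\beta}/r_\alpha$. With $r=r_e+r_\mu+r_\tau$,
\begin{equation}
(m^{-1})_{\alpha\beta}=r_\alpha\delta_{\alpha\beta}-\frac{r_\alpha r_\beta}{1+r}\,,\qquad
Q_e=-\frac{r_\mu r_\tau}{1+r}\,,\qquad
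\Theta=\frac{r_er_\mu r_\tau(2+r)}{(1+r)^2}\,,
\label{param}
\end{equation}
and the identity reduces to $r^2+4(1+r)=(2+r)^2$.

For the matrices in Eq.~\eqref{NS}, $\Theta$ is a Laurent polynomial in $z$ of degree at most two, odd under $z\to1/z$. Thus $\Theta=(z-1/z)(c_0+c_1\zeta)$, and
\begin{equation}
\Phi\big(Q^{(0)}+\zeta Q^{(1)}\big)=(\zeta^2-4)(c_0+c_1\zeta)^2
\end{equation}
identically in $\zeta$. Replacing $\zeta$ by $\re\zeta+s\im\zeta$ gives the quartic in Eq.~\eqref{sumrule}. It has a double root, possibly at infinity, so its discriminant vanishes.
\end{proof}

Eq.~\eqref{sumrule} is a non-trivial real condition on the nine neutrino observables. Any triple of non-zero $Q_\alpha$ is realised by some mass matrix, since setting $r_\alpha=k/Q_\alpha$ in Eq.~\eqref{param} leaves a quadratic equation for $k$ with non-zero roots. The triple $Q=(i,1+i,1)$ gives $s^4+6s^3+7s^2+2s+1$, whose discriminant is $-7168$.

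The one-loop Standard Model running below the Seesaw scale is a rescaling $m_{\alpha\beta}\to I_\alpha I_\beta m_{\alpha\beta}$~\cite{EL,CK}, so it preserves the sum rule. Eq.~\eqref{NS} also shows that $m_\nu$ is real for real $z$. In these minima the only source of low-energy CP violation is therefore the phase of $\kappa$ in Eq.~\eqref{V}.

\subsection{The absolute minimum}
\label{sec:absolute}

We now take $g_ag_b>0$, that is $\ep'=\ep$. By the polar decomposition, every configuration is equivalent to one with $X=G^{1/2}$, so that $K=\ep G$. Minimising over the phase of $\cY_E$ replaces $\re\det\cY_E$ by $\sqrt{\det A}$. What remains is a function $\cV(A,G)$ of two independent positive semi-definite matrices, on which $O(2)_N$ acts by simultaneous conjugation. We use this freedom to write
\begin{equation}
A=\begin{pmatrix}\hat A&u\\u^\dagger&w\end{pmatrix},\qquad
\hat A=\begin{pmatrix}x&i\eta\\-i\eta&y\end{pmatrix},\qquad x\geq y\,,\quad\eta\geq0\,.
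\end{equation}

Suppose that all $b_j>0$, and define
\begin{equation}
\gamma_j=\lambda_E-\frac1{b_j}\,,\qquad\Gamma u=\gamma_\sR\re u+i\gamma_\sI\im u\,.
\end{equation}
Note that $\gamma_\sR<\gamma_\sI$, because $\kappa>0$. For $A>0$ let $\sigma=w-u^\dagger\hat A^{-1}u$, so that $\det A=\sigma\det\hat A$. Completing the squares in $G_j$ gives
\begin{gather}
\cV=F_0+\sum_jb_j\Big\|G_j-\frac{\ep A_j}{b_j}\Big\|^2+2\gamma_\sP\eta^2+2\re(u^\dagger\Gamma u)-2\mu_D\sqrt{\sigma\det\hat A}\,,
\label{V3}\\
\begin{split}
F_0={}&V_0(x+y+w,t_\nu,t')-\ep\big[(x+y)t_\nu+2wt'\big]\\
&+\lambda_E\big[\tfrac12(x+y)^2+w^2\big]+\tfrac12\gamma_\sT(x-y)^2\,.
\end{split}
\end{gather}

The key step is to trade $\eta$ for the variable
\begin{equation}
\rho=\max_{u\neq0}\;\frac{-\re(u^\dagger\Gamma u)}{u^\dagger\hat A^{-1}u}\,.
\label{rayleigh}
\end{equation}
This is the largest eigenvalue of the real-linear map $-\hat A\Gamma$, which is self-adjoint in the metric $\hat A^{-1}$. It is positive exactly when $\gamma_\sR<0$. The map preserves $\Pi_1$ and $\Pi_2$, with characteristic polynomials
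\begin{equation}
\begin{aligned}
\cP_1(\rho)&=\rho^2+(\gamma_\sR x+\gamma_\sI y)\rho+\gamma_\sR\gamma_\sI(xy-\eta^2)\,,\\
\cP_2(\rho)&=\cP_1(\rho)+(\gamma_\sI-\gamma_\sR)(x-y)\rho\,.
\end{aligned}
\label{char}
\end{equation}
Let $\gamma_\sR<0$. Since $\cP_2\geq\cP_1$ on the positive axis, $\rho$ is the larger root of $\cP_1$. If $x>y$, it is not a root of $\cP_2$. If $\eta\neq0$, the map is not a multiple of the identity on $\Pi_1$, so the root is simple, with eigenvector
\begin{equation}
u_0=(\rho+\gamma_\sI y,\;i\gamma_\sR\eta)^T\,.
\end{equation}

When also $\gamma_\sI\neq0$, the equation $\cP_1(\rho)=0$ can be written as
\begin{equation}
\det\hat A=xy-\eta^2=\rho\,\psi\,,\qquad\psi\equiv-\frac{\rho+\gamma_\sR x+\gamma_\sI y}{\gamma_\sR\gamma_\sI}\,.
\label{psi}
\end{equation}
Inserting this in Eq.~\eqref{V3} yields the exact identity
\begin{equation}
\begin{split}
\cV=F&+\sum_jb_j\Big\|G_j-\frac{\ep A_j}{b_j}\Big\|^2
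+2\Big[\re(u^\dagger\Gamma u)+\rho\,u^\dagger\hat A^{-1}u\Big]\\
&+2\Big(\sqrt{\rho\sigma}-\tfrac12\mu_D\sqrt\psi\Big)^2\,,
\end{split}
\label{SOS}
\end{equation}
where
\begin{equation}
F=F_0+2\gamma_\sP(xy-\rho\psi)-2\rho w-\tfrac12\mu_D^2\psi\,.
\label{F}
\end{equation}
The three terms after $F$ in Eq.~\eqref{SOS} are non-negative. Since $\psi$ is linear, $F$ is a \emph{quadratic polynomial} in the six variables $\varphi=(x,y,w,\rho,t_\nu,t')$.

The three non-negative terms vanish for the configuration $A(\varphi),G(\varphi)$ defined by
\begin{equation}
\eta=\sqrt{xy-\rho\psi}\,,\qquad u\in\mathbb R\,u_0\,,\qquad\sigma=\frac{\mu_D^2\psi}{4\rho}\,,\qquad G_j=\frac{\ep A_j}{b_j}\,.
\label{vac}
\end{equation}
The value of $\sigma$ fixes the length of $u$, and its sign can be changed by $O(2)_N$. We call $\varphi$ \emph{admissible} if
\begin{equation}
\begin{gathered}
x>y>0\,,\qquad\rho>0\,,\qquad0<\rho\psi<xy\,,\qquad2\rho+\gamma_\sR x+\gamma_\sI y>0\,,\\
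4\rho w>\mu_D^2\psi\,,\qquad G(\varphi)>0\,.
\end{gathered}
\end{equation}
These inequalities ensure that Eq.~\eqref{vac} defines positive matrices with $\eta\neq0$ and $u\neq0$, and that $\rho$ is the larger root of $\cP_1$. Admissible points form an open set. On it the configuration depends smoothly on $\varphi$, different points are inequivalent, and $\cV=F$.

\begin{result}\label{res:abs}
Let $g_ag_b>0$, and consider the following conditions on the couplings:
\begin{itemize}
\item[(i)] all $b_j>0$, $\gamma_\sR<0$ and $\gamma_\sI\neq0$;
\item[(ii)] the quadratic part of $F$ is positive definite;
\item[(iii)] the solution $\varphi_*$ of the linear equations $\nabla F=0$ is admissible.
\end{itemize}
If they hold, $V$ is bounded from below and its absolute minimum is unique up to equivalence. It is given by Eq.~\eqref{vac} at $\varphi_*$. Conversely, if $V$ has a fully mixed local minimum, then (i)--(iii) hold and that minimum is the absolute one.
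\end{result}

\begin{proof}
Assume (i)--(iii). For $A>0$, Eq.~\eqref{SOS} gives $\cV\geq F(\varphi_*)$, with equality only for Eq.~\eqref{vac} at $\varphi_*$. The bound extends to singular $A$ by continuity. If a singular $A$ attained it, then along a sequence of positive matrices tending to $A$ we would have $\varphi\to\varphi_*$, and the last square in Eq.~\eqref{SOS} would tend to zero. This gives $\det A=\mu_D^2\psi_*^2/4>0$, a contradiction.

For the converse, take a fully mixed minimum. Then $A>0$, and $G>0$ by Result~\ref{res:nogo}(a), so both matrices can be varied freely. The dependence on $G_j$ is $b_j\|G_j\|^2-2\ep\Tr(A_jG_j)$. Isolation requires $b_j>0$ and $G_j=\ep A_j/b_j$, and we keep this relation in the variations below. If a coordinate axis is an eigenvector of $A$, it is then also one of $G$, and Eq.~\eqref{mnu} gives an unmixed flavour. In particular $u\neq0$.

At fixed $\hat A$, $w$ and $\sigma$, Eq.~\eqref{V3} shows that $u$ is a local maximum of the Rayleigh quotient in Eq.~\eqref{rayleigh}. Such a maximum is always global. The last two terms of Eq.~\eqref{V3} thus equal $-2\rho(w-\sigma)-2\mu_D(\sigma\det\hat A)^{1/2}$. Stationarity in $\sigma$ requires $\rho>0$, hence $\gamma_\sR<0$, and gives $\sigma=\mu_D^2\det\hat A/(4\rho^2)$. With $u$ chosen in this way,
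\begin{equation}
\cV=F_0+2\gamma_\sP\eta^2-2\rho w-\frac{\mu_D^2(xy-\eta^2)}{2\rho}\,.
\label{Vred}
\end{equation}
Three degenerate cases remain to be excluded.
\begin{itemize}
\item[-] If $\eta=0$, then $\rho=-\gamma_\sR x$ and $u$ is real. It lies along the first axis, after a rotation if $x=y$. The second axis is then an eigenvector of $A$, which is not allowed.
\item[-] If $\eta\neq0$ and $x=y$, rotate $u$ into $\Pi_1$ and increase $x-y$ at fixed $x+y$ and $\eta$. By Eq.~\eqref{char}, $\rho$ grows at first order. The partial derivative of Eq.~\eqref{Vred} with respect to $\rho$ is $-2(w-\sigma)<0$, and all other changes are of second order. The point is therefore not a minimum.
\item[-] If $\gamma_\sI=0$, then $\rho=-\gamma_\sR x$ and Eq.~\eqref{Vred} is linear in $\eta^2$. It has no isolated minimum at $\eta\neq0$.
\end{itemize}
Thus (i) holds, and the minimum has the form of Eq.~\eqref{vac} at an admissible point. By isolation this point is a strict local minimum of $F$. Since $F$ is quadratic, (ii) and (iii) follow.
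\end{proof}

\subsection{Specific models}
\label{sec:models}

To show that the conditions of Result~\ref{res:abs} are compatible with the data, we choose a vacuum and solve for the couplings. Take
\begin{equation}
\ep=\ep'=1\,,\qquad\lambda_E=1\,,\qquad V_0=t_E^2+2t_\nu^2+4t'^2-\mu^2\!\cdot t\,,
\end{equation}
and measure the fields in units of $y_\tau\Lambda_f$. The eigenvalues of $A$ are then $a_\alpha=m_\alpha^2/m_\tau^2$, with the observed values $a_\mu=3.536\times10^{-3}$ and $a_e/a_\mu=2.339\times10^{-5}$. Given a real orthonormal basis $n_\alpha$ and three positive numbers $d_\alpha$, set
\begin{equation}
A=\Omega^\dagger\Big(\sum_\alpha a_\alpha\,n_\alpha n_\alpha^T\Big)\Omega\,,\qquad
G=c\;\Omega^\dagger\Big(\sum_\alpha d_\alpha\,n_\alpha n_\alpha^T\Big)\Omega\,.
\label{ansatz}
\end{equation}
Eq.~\eqref{S1} holds if $c$, $\ell$ and a constant $\chi$ solve three linear equations, and $\mu_D$ is chosen accordingly:
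\begin{equation}
c\,d_\alpha=a_\alpha+\ell-\chi\,\frac{a_e}{a_\alpha}\,,\qquad\mu_D=2\chi\,\frac{m_e}{m_\mu}\,.
\label{lin}
\end{equation}
Since $A$ and $G$ commute, Eq.~\eqref{S2} reduces to $B=A$. Each of the parts $A_j$, $(A^{-1})_j$ and $G_j$ has only one non-zero component, the same for all three. The remaining conditions are therefore solved by
\begin{equation}
\gamma_j=\chi\,a_e\,\frac{(A^{-1})_j}{A_j}\,,\qquad
\mu^2=\big(2t_E-2\ell,\;4t_\nu-x-y,\;8t'-2w\big)\,.
\label{couplings}
\end{equation}
For $j=\sT,\sP,\sR,\sI$ the ratio is taken between the entries $(11)-(22)$, $(12)$, $(13)$ and $(23)$, respectively. Two choices, $\cM_1$ and $\cM_2$, are given in Tab.~\ref{tab:models}.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|}
\hline
&$\cM_1$&$\cM_2$\\
\hline
$n_e\propto$&$(9,-7,-5)$&$(5,-4,-3)$\\
$n_\mu\propto$&$(-6,-47,55)$&$(0,-3,4)$\\
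$n_\tau\propto$&$(4,3,3)$&$(5,4,3)$\\
$(d_e,d_\mu,d_\tau)$&$(2,4,7)$&$(8,21,40)$\\
$z$&$(12\pm4i)/5$&$3$\\
$m_0$&$4.3$ meV&$0.72$ meV\\
\hline
$(c,\ell,\chi)$&$(0.33216,\,1.3251,\,0.6608)$&$(0.052446,\,1.0979,\,0.6783)$\\
$(x,y,\eta)$&$(0.4706,\,0.2662,\,0.3531)$&$(0.5000,\,0.3213,\,0.4000)$\\
$(\gamma_\sT,\gamma_\sP,\gamma_\sR,\gamma_\sI)$&$(0.6673,-0.7606,-0.5439,\,0.5674)$&$(0.6831,-0.6783,-0.6783,\,0.6831)$\\
$(\lambda_\nu,h',g_c,\kappa)$&$(1.787,\,1.219,\,2.959,\,1.664)$&$(1.876,\,1.280,\,3.751,\,2.560)$\\
$\mu^2$&$(-0.643,\,10.59,\,11.35)$&$(-0.189,\,9.02,\,8.90)$\\
$\mu_D$&$6.39\times10^{-3}$&$6.56\times10^{-3}$\\
\hline
\end{tabular}
\caption{\it Exact inputs (upper part) and rounded derived quantities (lower part). The couplings are defined by Eqs.~\eqref{lin} and \eqref{couplings}. Multiplying $V$ by a positive constant does not move the minimum, so they can be made as weak as desired.}
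\label{tab:models}
\end{table}

Condition (i) holds in both models, because all $\gamma_j<1$ and $\gamma_\sR<0<\gamma_\sI$.

For condition (ii), put $x_\pm=x\pm y$, $\gamma_\pm=(\gamma_\sI\pm\gamma_\sR)/2$ and $\omega=\gamma_\sP/(\gamma_\sR\gamma_\sI)$. The quadratic part of $F$ is
\begin{equation}
\begin{split}
&2\big(t_\nu-\tfrac14x_+\big)^2+4\big(t'-\tfrac14w\big)^2
+2\omega\rho\,(\rho+\gamma_+x_+-\gamma_-x_-)-2\rho w\\
&\qquad+\tfrac12(\gamma_\sT-\gamma_\sP)x_-^2+\tfrac34w^2+\big(\tfrac38+\tfrac12\gamma_\sP\big)x_+^2+(x_++w)^2\,.
\end{split}
\end{equation}
Leaving the first two squares aside and completing the others in the order $\rho,x_-,w,x_+$, the coefficients are
\begin{equation}
\cM_1:\ (4.93,\;0.333,\;1.316,\;0.215)\,,\qquad
\cM_2:\ (2.93,\;0.342,\;1.069,\;0.096)\,.
\end{equation}
All of them are positive.

For condition (iii), Eq.~\eqref{couplings} and the block inverse of $A$ give $\Gamma u=-\chi a_e\hat A^{-1}u/\sigma$. The non-zero vector $u\in\Pi_1$ is thus an eigenvector of $-\hat A\Gamma$ with eigenvalue $\chi a_e/\sigma>0$. Since $\gamma_\sR\gamma_\sI<0$, the polynomial $\cP_1$ has only one positive root, so this eigenvalue is $\rho$. From $\mu_D^2=4\chi^2a_e^2/\det A$ it follows that $\sigma=\mu_D^2\psi/(4\rho)$. As $x>y$, $\eta\neq0$ and $A,G>0$, the configuration is that of Eq.~\eqref{vac} at an admissible point. It is stationary for $V$ by construction, hence for $F$, and so this point is $\varphi_*$.

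In both models Eq.~\eqref{ansatz} is therefore the unique absolute minimum. In the flavour basis its neutrino mass matrix is
\begin{equation}
(m_\nu)_{\alpha\beta}=m_0\sqrt{d_\alpha d_\beta}\;n_\alpha^T\diag(1,-1,z)\,n_\beta\,,\qquad m_0=\frac{c\,m_\tau^2}{M}\,.
\end{equation}
The values of $m_0$ in Tab.~\ref{tab:models} correspond to $M\simeq2\times10^{11}$~GeV. The observables follow from $h=m_\nu m_\nu^\dagger/m_0^2$, for which
\begin{equation}
\begin{array}{c|c|c}
&\cM_1&\cM_2\\\hline
h_{\alpha\alpha}&14.15798,\ 73.25763,\ 82.27031&367.9232,\ 2931.1632,\ 2402.8160\\
(\adj h)_{\alpha\alpha}&1807.951,\ 914.315,\ 887.240&1594833.4,\ 614367.2,\ 847320.0\\
\det h&20070.4&20160^2\\
h_i&9.8943,\ 13.9044,\ 145.8872&219.019,\ 362.401,\ 5120.483
\end{array}
\end{equation}
Here $h_i=m_i^2/m_0^2$ are the roots of the characteristic polynomial fixed by the first three rows. The angles and $\cos\delta$ are obtained from
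\begin{equation}
|U_{\alpha i}|^2=\frac{h_i^2-h_i(\Tr h-h_{\alpha\alpha})+(\adj h)_{\alpha\alpha}}{\prod_{k\neq i}(h_i-h_k)}\,.
\end{equation}
In $\cM_1$ this gives $\cos\delta=-0.98$. Conjugating $z$ reverses $\sin\delta$, and we choose the sign for which $\sin\delta<0$. The results are collected in Tab.~\ref{tab:obs}.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c||c|c|}
\hline
&$\cM_1$&Fit with SK&$\cM_2$&Fit without SK\\
\hline
$\sin^2\theta_{12}$&$0.312$&$0.308^{+0.012}_{-0.011}$&$0.310$&$0.307^{+0.012}_{-0.011}$\\
$\sin^2\theta_{23}$&$0.463$&$0.470^{+0.017}_{-0.013}$&$0.554$&$0.561^{+0.012}_{-0.015}$\\
$\sin^2\theta_{13}$&$0.02237$&$0.02215^{+0.00056}_{-0.00058}$&$0.02151$&$0.02195^{+0.00054}_{-0.00058}$\\
$\delta$ [deg]&$191$&$212^{+26}_{-41}$&$180$&$177^{+19}_{-20}$\\
$\Delta m^2_{21}$ [$10^{-5}$ eV$^2$]&$7.41$&$7.49\pm0.19$&$7.43$&$7.49\pm0.19$\\
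$\Delta m^2_{31}$ [$10^{-3}$ eV$^2$]&$2.515$&$2.513^{+0.021}_{-0.019}$&$2.541$&$2.534^{+0.025}_{-0.023}$\\
\hline
$m_1$ [meV]&$13.5$&&$10.7$&\\
$\Sigma=\sum_im_i$ [meV]&$81.5$&&$75.9$&\\
$|m_{ee}|$ [meV]&$5.2$&&$4.1$&\\
\hline
\end{tabular}
\caption{\it Observables at the absolute minimum. They are compared with the two normal-ordering fits of Ref.~\cite{NuFit}, with and without Super-Kamiokande (SK) atmospheric data. Errors are at $1\sigma$.}
\label{tab:obs}
\end{table}

The conditions of Result~\ref{res:abs} are open and the minimum depends continuously on the couplings. Each model is thus surrounded by an open set of realistic potentials. Both have $g_ag_bg_c>0$, the regime in which Ref.~\cite{AGHMR} expected three angles to arise.

\subsection{Future prospects}

The oscillation parameters are accommodated here rather than individually predicted, since the potential has more couplings than there are observables. What holds for all couplings is that no neutrino is massless and that Eq.~\eqref{sumrule} is satisfied. A test of the sum rule requires information on the absolute mass scale and on the Majorana phases.

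The two models have not been retuned to the narrower solar ranges now provided by JUNO~\cite{JUNO}. A global fit including those data favours the normal ordering and $\delta\simeq194^\circ$, and still allows both octants~\cite{Beccaria}. The values of $\Sigma$ in Tab.~\ref{tab:obs} are well below the cosmological limit of about $0.17$~eV obtained with evolving dark energy. They exceed the tightest $\Lambda$CDM limits, which are already at the minimum allowed by oscillations~\cite{DESI}. We have not determined the smallest $\Sigma$ compatible with Result~\ref{res:abs}, nor the absolute minimum for $g_ag_b<0$.

The two charged lepton hierarchies have a different status. Eq.~\eqref{vac} gives $\det\cY_E=\mu_D\psi/2$, so the electron is light because the soft $U(1)$-breaking parameter $\mu_D$ is small, which is technically natural. The ratio $m_\mu/m_\tau$ instead requires a cancellation at the per cent level among the terms of $\psi$ in Eq.~\eqref{psi}. As in the earlier constructions, the Goldstone bosons of $G_f$ must be removed, for instance by gauging the symmetry~\cite{GRV}, or decoupled by a large $\Lambda_f$.

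To summarise, the three Yukawa flavons of the $O(2)_N$ Seesaw are enough to obtain the observed lepton masses and mixings at the absolute minimum of a renormalisable potential. This requires two operators beyond those considered before: the determinant gives the electron its mass, and the $\kappa$ term makes the observed angles and CP violation possible.

\end{document}
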